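# Bound states in the confining SU(3)-gluonic field without separation of variables, admissible parameters for neutral kaons and chiral limit for pseudoscalar nonet

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Goncharov's model a meson consists of three colour components of a Dirac spinor, bound at a common energy in a Coulomb-like electric and linear magnetic colour field. The published parameters and chiral masses of the pseudoscalar nonet rest on an approximate separation of variables. The first part of this paper shows that each of those parameter sets uses a spurious root of the quantization condition. An admissible set that reproduces the mass and the adopted radius is given for neutral kaons. The second part treats the full three-dimensional Dirac equation, with the upper spinor regular on the singular axis of the field. We find a necessary and sufficient condition for the magnetic field to bind below threshold. We then prove that for every member of the nonet there is a field whose three lowest positive colour levels at $|J_z|=1/2$ coincide and give the observed mass. These levels stay equal and nonzero in the chiral limit, where they are given by a closed formula.

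## 1 Introduction

In Refs. [1, 2] Goncharov proposed to describe mesons by bound states of the Dirac equation in a family of Abelian solutions of the SU(3)-Yang-Mills equations. The field parameters are fitted to data. The mass that remains when the quark masses go to zero at fixed field is called the gluonic contribution [3]. Ref. [4] carried out the fit for neutral kaons and tabulated this contribution for the pseudoscalar nonet. The scheme was later applied to the $\phi$-meson [5] and to baryons [6].

Two steps in these works need attention. First, the spectrum is taken from a squared quantization condition, which can have spurious roots. Mendrot, de Castro and Alberto [7] recently classified such roots for a general radial Coulomb problem that includes the one used here. They did not consider three colours tied together by tracelessness. Second, the radial equations follow from the Dirac equation only through the approximation $\sigma_2\Phi\approx\sin\vartheta\,\Phi$ for the angular spinor (Appendix D of [2]).

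We know of no proof that the full equation has bound states for massless quarks, or that three colour levels can coincide. Confinement of a classical particle in the magnetic field was shown in [8]. Binding at fixed angular momentum by slowly decaying planar magnetic fields goes back to Miller and Simon [9]. An abrupt change from infinitely many bound states to none is known for Aharonov-Bohm Laplacians on conical layers [10].

One aim of this paper is to correct the parameter estimates. The main aim is to prove the central claim of [4], a nonzero chiral mass common to the three colours, for the full equation.

Section 2 collects the relations needed. Section 3 excludes the published parameter sets and gives a new one for neutral kaons. Section 4 contains the theorems on the full equation, and Section 5 applies them to the nonet. Section 6 states the limits of the results. Appendices A, B and C contain the longer proofs.

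We put $\hbar$ and the speed of light equal to 1, so that $1\ {\rm GeV}^{-1}=0.197327$ fm. The inputs are those of [4], in particular $m_u=2.25$, $m_d=5$ and $m_s=107.5$ MeV. All new numbers can be checked by substitution in the formulas shown.

## 2 Survey of main relations

### 2.1 The field and the Dirac equation

The field is diagonal in colour, with entries

$$\mathcal A_{jt}=-\frac{a_j}{r},\qquad \mathcal A_{j\varphi}=b_jr+B_j,\qquad \sum_{j=1}^3a_j=\sum_{j=1}^3b_j=\sum_{j=1}^3B_j=0. \tag{1}$$

Put $\gamma_j=ga_j$ and $c_j=gb_j$, where $g$ is the gauge coupling. We drop $j$ when one colour is meant. The Hamiltonian of one colour (Eq. (5) of [6], in a Cartesian spin frame) is

$$H=\begin{pmatrix}\mu_0+\gamma/r&\boldsymbol\sigma\cdot\boldsymbol\Pi\\ \boldsymbol\sigma\cdot\boldsymbol\Pi&-\mu_0+\gamma/r\end{pmatrix},\qquad \boldsymbol\Pi=-i\nabla-(cr+gB)\nabla\varphi, \tag{2}$$

where $\mu_0$ is the reduced quark mass. A meson of mass $\mu$ requires all three $H_j$ to have the eigenvalue

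$$\omega=\mu-m_{q_1}-m_{q_2}. \tag{3}$$

Throughout the nonet $\omega>\mu_0$. The meson radius $R$ is defined by $R^2=\frac13\sum_j\langle r^2\rangle_j$.

### 2.2 The radial approximation

Let $\Lambda=\lambda-gB$, where $\lambda$ is a nonzero integer, and put

$$\alpha=\sqrt{\Lambda^2-\gamma^2}>0,\qquad \beta=\sqrt{\mu_0^2+c^2-\omega^2}>0.$$

Up to a constant phase of the lower component, the approximation replaces (2) by

$$F'=\Big(\frac{M_0}{r}+M_1\Big)F,\qquad M_0=\begin{pmatrix}-\Lambda&-\gamma\\ \gamma&\Lambda\end{pmatrix},\qquad M_1=\begin{pmatrix}c&\mu_0+\omega\\ \mu_0-\omega&-c\end{pmatrix}. \tag{4}$$

Its bound states obey

$$(n+\alpha)\beta=c\Lambda-\gamma\omega,\qquad n=0,1,2,\dots \tag{5}$$

This is Eq. (B.3) of [4] with its abbreviations written out, and it is a special case of the condition in [7]. The mass formula used in [4–6] solves only the square of (5).

We need the solutions with $n=0,1$. Let $v$ be the unit vector along $(\gamma,-\alpha-\Lambda)^T$, so that $M_0v=\alpha v$, and put $A=2\alpha+1$. For $n=0$ the solution is $F=r^\alpha e^{-\beta r}v$, where $M_1v=-\beta v$. This gives

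$$\omega=\frac{c\gamma-\mu_0\alpha}{\Lambda},\qquad \beta=\frac{c\alpha+\mu_0\gamma}{\Lambda},\qquad \langle r^2\rangle=\frac{A(A+1)}{4\beta^2}. \tag{6}$$

For $n=1$ the solution is $F=r^\alpha e^{-\beta r}(v+\beta r\,v_1/A)$, where $v_1=(M_1/\beta-1)v$. This follows from (5), $M_1^2=\beta^2$ and $M_0M_1+M_1M_0=-2(c\Lambda-\gamma\omega)$. With $P=v\cdot v_1$ and $Q=|v_1|^2$,

$$\langle r^2\rangle=\frac{A(A+1)}{4\beta^2}\cdot\frac{1+P\frac{A+2}{A}+Q\frac{(A+2)(A+3)}{4A^2}}{1+P+Q\frac{A+1}{4A}}. \tag{7}$$

### 2.3 Boundary condition on the axis

The potential in (2) is singular on the $z$-axis, so the full problem needs a domain. Fix $J_z=m\in\mathbb Z+\frac12$. Let $T$ be the closure of $\boldsymbol\sigma\cdot\boldsymbol\Pi$ on smooth two-spinors with $J_z=m$ and compact support off the axis. For $\gamma=0$ we take

$$H=\begin{pmatrix}\mu_0&T^*\\ T&-\mu_0\end{pmatrix}\quad\text{on}\quad \operatorname{dom}T\oplus\operatorname{dom}T^*. \tag{8}$$

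This standard construction is self-adjoint [11]. It makes the upper spinor regular, in the sense that $\|\boldsymbol\Pi\psi\|<\infty$ (Appendix A).

The spectrum of $H$ above $\mu_0$ consists of the numbers $\sqrt{\mu_0^2+E}$ with $E>0$ in the spectrum of $T^*T$. An eigenfunction $\psi$ of $T^*T$ gives the bound state $(\psi,\,T\psi/(\omega+\mu_0))$. The only other possible positive level is $\mu_0$, which arises from $\ker T$. Elements of $\ker T^*$ have energy $-\mu_0$ and are counted with the negative-energy states.

## 3 Estimates for parameters in neutral kaons

### 3.1 Exclusion of the states with all $n_j=0$

Refs. [4, 5] take $n_1=n_2=n_3=0$.

**Theorem 1.** *Suppose that (5) holds with $n_j=0$ in all three colours at a common energy $\omega>\mu_0\ge0$. Then $g|b_j|<\omega$ in every colour with $a_j\le0$. Consequently $\mu_0>0$ and $R>1/(\sqrt6\,\mu_0)$.*

*Proof.* At $n=0$ the square of (5) is $(\omega\Lambda-\gamma c)^2=\alpha^2\mu_0^2$. Let $\gamma\le0$. If $c\Lambda\ge0$, then $|\omega\Lambda-\gamma c|\ge\omega|\Lambda|>\alpha\mu_0$, a contradiction. So $c\Lambda<0$.

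The right side of (5) must be positive, which gives $|c||\Lambda|<|\gamma|\omega<|\Lambda|\omega$. Hence $|c|<\omega$ and $0<\beta^2<\mu_0^2$. Such a colour exists because $\sum a_j=0$. Its contribution to $R^2$ is $A(A+1)/(12\beta^2)>1/(6\mu_0^2)$. ∎

Thus no choice of parameters with all $n_j=0$ gives a positive meson mass for massless quarks. For neutral kaons every such choice has $R>16.8$ fm.

Table 1 shows that all eleven parameter sets in Table 4 of [4], and the set in [5], violate the inequality of Theorem 1. For example, in the second colour of the neutral kaon the two sides of (5) are $+0.904$ and $-0.904$ GeV.

**Table 1.** A colour $j$ with $a_j<0$ and $g|b_j|>\omega$ in each published set.

| State | $j$ | $g\lvert b_j\rvert$ (MeV) | $\omega$ (MeV) |
|---|---|---|---|
| $\pi^0$ ($\bar uu$; $\bar dd$) | 1; 1 | 518; 583 | 130; 125 |
| $\pi^\pm$ | 3 | 363 | 132 |
| $K^\pm$ | 2 | 695 | 384 |
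| $K^0,\bar K^0$ | 2 | 689 | 385 |
| $\eta$ ($\bar uu$; $\bar dd$; $\bar ss$) | 1; 2; 1 | 1004; 613; 1302 | 543; 538; 333 |
| $\eta'$ ($\bar uu$; $\bar dd$; $\bar ss$) | 2; 2; 3 | 1099; 1118; 1417 | 953; 948; 743 |
| $\phi$ | 2 | 2021 | 804 |

### 3.2 Admissible parameters

The obstruction disappears if the colour with $a_j<0$ has $n_j=1$. Keep $g=5.29045$, $\lambda_j=1$, $\mu_0=4.77778$ MeV and $\omega=385.148$ MeV as in [4]. Take $(n_1,n_2,n_3)=(0,0,1)$ and

$$a_1=a_2=0.191992,\qquad b_1=b_2=0.236991\ {\rm GeV},\qquad B_1=B_2=-0.428697. \tag{9}$$

Table 2 verifies (5). Colours 1 and 2 also satisfy (6). For colour 3, Eq. (7) is used with $P=-1.82944$ and $Q=3.88745$.

**Table 2.** Verification of (9). Energies are in MeV.

| $j$ | $\Lambda$ | $\gamma$ | $c$ | $\alpha$ | $\beta$ | $(n+\alpha)\beta$ | $c\Lambda-\gamma\omega$ | $\langle r^2\rangle^{1/2}$ (fm) |
|---|---|---|---|---|---|---|---|---|
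| 1, 2 | 3.268 | 1.01572 | 1253.79 | 3.10614 | 1193.18 | 3706.2 | 3706.2 | 0.6364 |
| 3 | −3.536 | −2.03145 | −2507.58 | 2.89422 | 2477.83 | 9649.2 | 9649.2 | 0.3617 |

This gives $\mu=497.65$ MeV and $R=0.560$ fm. The latter is the target adopted in [4] (the measured radius of the charged kaon), where the fit gave 0.5505 fm. Each state is the lowest positive level of its radial equation, because $(c\Lambda-\gamma\omega)/\beta-\alpha$ lies strictly between 0 and 1 at all smaller positive energies.

## 4 Bound states of the full Dirac equation

### 4.1 Criterion for binding

Let $\gamma=0$ and $c\ne0$. After the rescaling $x=|c|r$, the operator $\mathcal P_k=T^*T/c^2$ depends, up to unitary equivalence, only on

$$k=\operatorname{sgn}(c)\,(m-gB). \tag{10}$$

Put $e(k)=(\inf\operatorname{spec}\mathcal P_k)^{1/2}$.

**Theorem 2.**

*(i) If $k\le\frac12$, then $\mathcal P_k\ge1$.*

*(ii) If $k>\frac12$, the spectrum of $\mathcal P_k$ below 1 consists of infinitely many eigenvalues of finite multiplicity, accumulating only at 1. On this range $e(k)$ is continuous and $0<e(k)<1$.*

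*(iii) $e(3/2)^2\ge101/400$. In particular $e(3/2)>1/2$.*

*(iv) $\limsup_{k\to\infty}k\,e(k)\le1$.*

Parts (i) and (ii) are proved in Appendix A, and parts (iii) and (iv) in Appendix B.

So, for every $\mu_0\ge0$, positive levels below the threshold $\sqrt{\mu_0^2+c^2}$ exist exactly when $k>1/2$. The lowest one is

$$\omega=\sqrt{\mu_0^2+c^2e(k)^2}. \tag{11}$$

These levels cannot be read off from the radial approximation. At $\gamma=\mu_0=0$, the lowest positive root of (5) is $|c|\sqrt{2|\Lambda|+1}/(|\Lambda|+1)$. For fixed $m$ and $\lambda$ we have $|\Lambda|=k+O(1)$. By (iv), this root exceeds (11) by an unbounded factor as $k\to\infty$.

### 4.2 Equal levels in the three colours

Theorem 1 shows that tracelessness can prevent three colours from sharing a level even when each colour can be bound separately. Our main result is that the lowest positive levels of the full equation can be made to coincide.

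**Theorem 3.** *There is a number $k_*>1/2$, independent of $g$ and of all masses, with the following property. For any $\omega_0>0$, take the field (1) with*

$$a_j=0,\qquad gb_1=gb_2=\frac{\omega_0}{e(k_*)},\qquad gB_1=gB_2=-k_*-\frac12, \tag{12}$$

*and the sectors $(m_1,m_2,m_3)=(-\frac12,-\frac12,\frac12)$. Then, for every $\mu_0\ge0$, the lowest positive point of the spectrum of each $H_j$ is an isolated eigenvalue equal to $\sqrt{\mu_0^2+\omega_0^2}$.*

*For each fixed $\mu_0$ there are also fields with $(a_1,a_2)\ne(0,0)$, arbitrarily close to (12), in which all three $H_j$ have this eigenvalue.*

*Proof.* We first find $k_*>1/2$ such that

$$e(k_*)=2e(2k_*+\tfrac12). \tag{13}$$

Put $G(k)=(k+\frac12)e(k)$. Then (13) says that $G(k_*)=G(2k_*+\frac12)$.

For $k$ slightly above $1/2$, parts (ii) and (iii) of Theorem 2 give $e(k)<1<2e(2k+\frac12)$. That is, $G(k)<G(2k+\frac12)$.

Suppose this inequality held for all $k>1/2$. Then $G$ would increase along the sequence $3/2,\,7/2,\,15/2,\dots$, starting from $G(3/2)=2e(3/2)>1$. This contradicts (iv). By continuity, (13) has a solution.

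For the field (12), Eq. (10) gives $k_1=k_2=k_*$ and $k_3=2k_*+\frac12$, while $|c_3|=2c_1$. By (13), $|c_j|e(k_j)=\omega_0$ for all $j$. Now (11) proves the first statement. The second is proved in Appendix C. ∎

## 5 Chiral limit for pseudoscalar nonet

For a given meson choose $\omega_0=\sqrt{\omega^2-\mu_0^2}$, with $\omega$ from (3). By Theorem 3 the field (12) reproduces the mass exactly in all three colours.

Now lower the quark masses at fixed field. The three levels stay equal and remain bound states all the way to the limit. There they equal

$$\mu_{\rm chiral}=\sqrt{(\mu-m_{q_1}-m_{q_2})^2-\Big(\frac{m_{q_1}m_{q_2}}{m_{q_1}+m_{q_2}}\Big)^2}>0. \tag{14}$$

This does not depend on $g$ or on the value of $k_*$. Table 3 lists the results.

**Table 3.** Chiral masses for the fields (12), and gluonic contributions $\mu_{\rm chiral}/\mu$.

| State | $\mu$ (MeV) | $\mu_{\rm chiral}$ (MeV) | Contribution (%) | Value in [4] (%) |
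|---|---|---|---|---|
| $\pi^0$, $\bar uu$ | 134.976 | 130.47 | 96.7 | 96.0 |
| $\pi^0$, $\bar dd$ | 134.976 | 124.95 | 92.6 | 90.8 |
| $\pi^\pm$ | 139.570 | 132.31 | 94.8 | 93.7 |
| $K^\pm$ | 493.677 | 383.92 | 77.8 | 77.4 |
| $K^0,\bar K^0$ | 497.648 | 385.12 | 77.4 | 76.6 |
| $\eta$, $\bar uu$ | 547.51 | 543.01 | 99.2 | 99.0 |
| $\eta$, $\bar dd$ | 547.51 | 537.50 | 98.2 | 97.8 |
| $\eta$, $\bar ss$ | 547.51 | 328.14 | 59.9 | 51.1 |
| $\eta'$, $\bar uu$ | 957.78 | 953.28 | 99.5 | 99.4 |
| $\eta'$, $\bar dd$ | 957.78 | 947.78 | 99.0 | 98.8 |
| $\eta'$, $\bar ss$ | 957.78 | 740.83 | 77.3 | 72.2 |

A weaker statement holds for every field and every self-adjoint boundary condition that does not depend on $\mu_0$. If $H(\mu_0)\Psi=\omega\Psi$, then $\|(H(0)-\omega)\Psi\|=\mu_0\|\Psi\|$. So the massless operator has spectrum within $\mu_0$ of $\omega$.

The same bound applies in the radial approximation. For the kaon set (9) the chiral levels are 389.69, 389.69 and 385.14 MeV, all within this range.

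## 6 Concluding remarks

The parameter sets behind the published chiral masses of the nonet do not describe bound states in all three colours. The conclusion that the model has a nonzero chiral limit nevertheless holds. Theorem 3 proves it for the full Dirac equation, with exact equality of the colour levels.

The results have four limits.

1. Theorems 2 and 3 use the boundary condition (8). It treats the upper and lower spinors differently, and we do not claim that it is invariant under $\gamma_5$.
2. The levels are lowest at fixed $J_z$. By Theorem 2(iv), levels with large $|J_z|$ come arbitrarily close to $\mu_0$. The restriction to $|J_z|=1/2$ is an assumption of the model, corresponding to $l_j=0$ in [4].
3. We prove that $k_*$ exists but do not compute it. The kaon radius is fitted only in the radial approximation.
4. As in [3, 4], the field is external and is held fixed in the chiral limit. The large percentages in Table 3 then reflect only the smallness of the current masses. They are not evidence against the Goldstone nature of pions in QCD [14].

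## Appendix A

We prove parts (i) and (ii) of Theorem 2.

**The quadratic form.** Let $c>0$, and put $x=cr$ and $\rho=x\sin\vartheta$. In these units $(\boldsymbol\sigma\cdot\boldsymbol\Pi)^2=\boldsymbol\Pi^2+\sigma_\vartheta/\rho$ off the axis, where $\sigma_\vartheta=\boldsymbol\sigma\cdot\mathbf e_\vartheta$. Write

$$\psi=\frac{1}{\sqrt{2\pi}\,x}\begin{pmatrix}u_+e^{i(m-1/2)\varphi}\\ u_-e^{i(m+1/2)\varphi}\end{pmatrix},\qquad \nu_\pm(x)=|k\mp\tfrac12-x|.$$

Let $\|\cdot\|_S$ and $\langle\cdot,\cdot\rangle_S$ refer to $L^2(\sin\vartheta\,d\vartheta)$. The form of $\mathcal P_k$ is the closure of

$$q=\int_0^\infty\big(\|\partial_xu\|_S^2+x^{-2}L\big)\,dx, \tag{A.1}$$

$$L=\sum_\pm\Big(\|\partial_\vartheta u_\pm\|_S^2+\nu_\pm^2\Big\|\frac{u_\pm}{\sin\vartheta}\Big\|_S^2\mp x\|u_\pm\|_S^2\Big)+2xX,\qquad X=\operatorname{Re}\langle u_+\cot\vartheta,u_-\rangle_S .$$

For $c<0$ the substitution $u\to\sigma_2u$ gives the same form, with $k$ as in (10).

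Let $q_0=\|\boldsymbol\Pi\psi\|^2$. It dominates the Dirichlet integral of the axially symmetric function $u/(\sqrt{2\pi}\,x)$. The planar hydrogen bound $-\Delta_\perp-2/\rho\ge-4$ gives

$$|q-q_0|\le\int\frac{|\psi|^2}{\rho}\le\frac12q_0+2\|\psi\|^2. \tag{A.2}$$

So $q$ and $q_0$ have the same form domain, and $\psi\mapsto u/x$ embeds it continuously in $H^1(\mathbb R^3)$.

**An angular inequality.** Put $D_p=\partial_\vartheta-p\cot\vartheta$. Integration by parts gives

$$\|\partial_\vartheta f\|_S^2+\nu^2\|f/\sin\vartheta\|_S^2=\|D_pf\|_S^2+(\nu^2-p^2)\|f\cot\vartheta\|_S^2+(\nu^2+p)\|f\|_S^2,$$

$$\operatorname{Re}\big(\langle D_pu_+,u_-\rangle_S+\langle u_+,D_{p'}u_-\rangle_S\big)=-(1+p+p')X.$$

At each $x$ choose $0\le p\le\nu_+$ and a real $\tau$, and put $d=x-\tau(1+p+\nu_-)$. The two identities give

$$\begin{aligned}L={}&\|D_pu_+-\tau u_-\|_S^2+\|D_{\nu_-}u_--\tau u_+\|_S^2+(\nu_+^2-p^2)\|u_+\cot\vartheta\|_S^2+2dX\\&+(\nu_+^2+p-x-\tau^2)\|u_+\|_S^2+(\nu_-^2+\nu_-+x-\tau^2)\|u_-\|_S^2.\end{aligned}$$

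Drop the first two terms and complete the square in the next two. Then

$$q\ge\sum_\pm\int_0^\infty\Big(\|\partial_xu_\pm\|_S^2+\frac{w_\pm}{x^2}\|u_\pm\|_S^2\Big)dx, \tag{A.3}$$

$$w_+=\nu_+^2+p-x-\tau^2,\qquad w_-=\nu_-^2+\nu_-+x-\tau^2-\frac{d^2}{\nu_+^2-p^2}.$$

We use $p=\nu_+$ only in the choice

$$p=\nu_+,\qquad \tau=\frac{x}{1+\nu_++\nu_-}, \tag{A.4}$$

for which $d=0$ and the last fraction is absent.

**Part (i).** For $k\le1/2$ we have $\nu_+\ge x$ and $\nu_-\ge\max(x-1,0)$. So (A.4) gives $\tau\le1/2$ and $w_\pm\ge x^2-\frac14$. Hardy's inequality $\int|f'|^2dx\ge\int|f|^2/(4x^2)\,dx$ turns (A.3) into $q\ge\|\psi\|^2$.

**Discreteness below 1.** For any $k$, the $\tau$ of (A.4) is bounded and at most $x$. Hence $w_\pm\ge x^2-Cx$, and so $q+C\int|\psi|^2/x\ge\|\psi\|^2$. The Coulomb form is compact on $H^1(\mathbb R^3)$, so it does not change the essential spectrum. That spectrum therefore lies in $[1,\infty)$.

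**Infinitely many eigenvalues.** Let $k>1/2$. Take $u_+=0$ and $u_-=f(x/N)\chi$. Here $f\in C_c^\infty(1,2)$, $N$ is large, and $\chi$ is $\sin^{\nu_-}\vartheta$ normalized in $\|\cdot\|_S$. On the support,

$$L/|f|^2=\nu_-(\nu_-+1)+x=x^2-(2k-1)x+O(1).$$

Also, $\|\partial_x\chi\|_S^2$ is the variance of $\ln\sin\vartheta$ in the state $\chi$. It equals

$$\frac14\frac{d^2}{d\nu^2}\ln\frac{\Gamma(\nu+1)}{\Gamma(\nu+3/2)}\bigg|_{\nu=\nu_-}=O(x^{-2}).$$

Thus $q/\|\psi\|^2\le1-(2k-1)/(2N)+O(N^{-2})<1$. Values of $N$ giving disjoint supports produce an infinite-dimensional space on which $q<\|\psi\|^2$. The min-max principle gives the claim.

**Positivity of $e(k)$.** Let $\zeta_N(\vartheta)$ have derivative $\min(1/\sin\vartheta,N)$. The commutator $[T,\zeta_N]=-i\sigma_\vartheta\zeta_N'/x$ gives

$$\Big|\int\psi^\dagger\sigma_\vartheta\psi\,\frac{\zeta_N'}{x}\Big|\le2\|T\psi\|\,\|\zeta_N\psi\|.$$

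By (A.2) this extends to $\operatorname{dom}T$. Suppose $T\psi=0$ and let $N\to\infty$. Dominated convergence gives $\int\psi^\dagger\sigma_\vartheta\psi/\rho=0$. Then $q_0=q=0$, so $\psi=0$. Since 0 is not in the essential spectrum either, $e(k)>0$.

**Continuity.** Put $x_1=(k-\frac12)/2$. Take a smooth $\zeta$ with $\zeta(0)=0$ and $\zeta=1$ for $x\ge x_1$. Compare the forms for $k$ and $k+\delta$ through the change of variable $x'=x+\delta\zeta(x)$.

For $x\ge x_1$, the new coefficients $\nu_\pm$ at $x'$ equal the old ones at $x$. For $x\le x_1$ they agree up to a factor $1+O(\delta)$, because there $\nu_\pm\ge x_1$. Both $x'/x$ and $dx'/dx$ are uniformly $1+O(\delta)$.

By (A.2), $q$ changes by $O(\delta)(q+\|\psi\|^2)$, while the norm changes by a factor $1+O(\delta)$. So the infimum $e(k)^2$ is continuous. ∎

## Appendix B

**Part (iii).** Here $\nu_+=|1-x|$ and $\nu_-=|2-x|$. For $x\le1$ use (A.4), which gives $\tau\le x/2$. For $x>1$ use $p=\frac34(x-1)$ and $\tau=\frac12$. Then $0<d\le\frac98(x-1)$, so $d^2/(\nu_+^2-p^2)\le81/28$. We obtain

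$$\frac{w_+}{x^2}\ge\begin{cases}\frac34-\frac4x+\frac2{x^2},&x\le1,\\[2pt] 1-\frac9{4x},&x>1,\end{cases}\qquad \frac{w_-}{x^2}\ge\begin{cases}1-\frac4x+\frac{20}{7x^2},&x\le2,\\[2pt] 1-\frac2x-\frac8{7x^2},&x>2.\end{cases}$$

For a real, continuous, piecewise smooth $y$, expanding $\int|f'-yf|^2\ge0$ gives $\int|f'|^2\ge-\int(y'+y^2)|f|^2$. By (A.3) it is enough to find $y_\pm$ with

$$E_\pm:=w_\pm/x^2-y_\pm'-y_\pm^2\ge101/400.$$

Take

$$y_+=\begin{cases}\frac2x-1-\frac{11x}{60},&x\le1,\\[2pt] \frac5{4x-1}-\frac{17}{20},&x>1,\end{cases}\qquad y_-=\begin{cases}\frac9{4x}-1,&x\le2,\\[2pt] \frac7{7x-6}-\frac34,&x>2.\end{cases}$$

Both are continuous, with $y_+(1)=49/60$ and $y_-(2)=1/8$. There are four cases.

* For $x\le1$,
$$E_+\ge\frac23-\frac{11x}{30}-\frac{121x^2}{3600}>0.26.$$

* For $x>1$, put $h=x-\frac14$. Then
$$E_+-\frac{101}{400}\ge\frac{8h^3-38h^2+70h-25}{320\,xh^2}.$$
The cubic is increasing, since its derivative has negative discriminant. It equals $19/2$ at $h=3/4$, so it is positive.

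* For $x\le2$,
$$E_-\ge\frac1{2x}+\frac5{112x^2}\ge\frac14+\frac5{448}.$$

* For $x>2$, expand $1/(x-\frac67)$ in a geometric series. This gives
$$E_-\ge\frac7{16}-\frac2x-\frac8{7x^2}+\frac{3}{2(x-6/7)}\ge\frac7{16}-\frac1{2x}+\frac1{x^3}\ge\frac7{16}-\frac1{3\sqrt6}>0.30.$$

This proves (iii).

**Part (iv).** Pass to the rotating spin frame by

$$\psi=\frac{e^{im\varphi}e^{-i\varphi\sigma_3/2}e^{-i\vartheta\sigma_2/2}}{x\sqrt{2\pi\sin\vartheta}}\,W(x,\vartheta).$$

With $s=1/\sin\vartheta$, the operator acts in $L^2(dx\,d\vartheta)$ as

$$T=-i\sigma_3\Big(\partial_x+\sigma_1s\,\frac{k-x}{x}\Big)-\frac{i\sigma_1}{x}\partial_\vartheta .$$

We use a domain-wall mode of Jackiw-Rebbi type [12] on the sphere $x=k$, with a correction for its varying width. Let $\eta_\pm=(1,\pm1)^T/\sqrt2$ and let $f\in C_c^\infty(0,\pi)$ be real. Put

$$U=k\ln\frac xk+k-x,\qquad \chi=s^{1/4}e^{sU},\qquad W=f\chi\,\eta_-+Y\eta_+,\qquad Y=f\chi\,\frac{s'}{4s}\,\frac{x-k}{k}.$$

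For large $k$ this lies in $\operatorname{dom}T$, since it vanishes to high order at $x=0$ and decays exponentially. We have $(\partial_x-s(k-x)/x)\chi=0$, and therefore

$$-ik\,TW=\chi\Big[\frac kx\Big(f'+fs'\Big(\frac1{4s}+U\Big)\Big)-fs'\Big(\frac1{4s}-\frac{(x-k)^2}{2x}\Big)\Big]\eta_--\frac kx\,\partial_\vartheta Y\,\eta_+ .$$

Put $x=k+\sqrt k\,\xi$ and let $k\to\infty$. Then $U\to-\xi^2/2$, $(x-k)^2/x\to\xi^2$ and $\chi\to\chi_\infty=s^{1/4}e^{-s\xi^2/2}$. The terms containing $fs'$ cancel in the limit, and $Y$ and $\partial_\vartheta Y$ tend to zero. So

$$W\to f\chi_\infty\eta_-,\qquad -ik\,TW\to f'\chi_\infty\eta_- .$$

On $k/2\le x\le2k$ we have $U\le-\xi^2/4$, which gives dominated convergence. The remaining values of $x$ contribute exponentially little. Since $\int\chi_\infty^2d\xi=\sqrt\pi$ for every $\vartheta$,

$$\limsup_{k\to\infty}k^2e(k)^2\le\frac{\int_0^\pi f'^2\,d\vartheta}{\int_0^\pi f^2\,d\vartheta}.$$

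The infimum of the right side over $f$ is 1. ∎

## Appendix C

We prove the second statement of Theorem 3.

**The Coulomb term is relatively bounded.** Let $k>1/2$, and let $T_0$ be $T$ with $k-x$ replaced by $k$. A Fourier transform in $z$ reduces $T_0$ to radial Dirac operators whose solutions behave as $\rho^{\pm k}$ at zero. These are limit point at both ends, so $T_0$ is self-adjoint. Its magnetic field vanishes off the axis, so $\|T_0\psi\|\ge(k-\frac12)\|\psi/\rho\|$.

Let $T_1$ be $T$ with $k-x$ replaced by $k-\min(x,x_1)$, where $x_1=(k-\frac12)/2$. By the Kato-Rellich theorem, $T_1$ is self-adjoint on $\operatorname{dom}T_0$, and $\|\psi/\rho\|\le C\|T_1\psi\|$.

Take a smooth radial cutoff $\zeta$ supported in $x<x_1$ and equal to 1 near zero. If $\psi\in\operatorname{dom}T^*$, then $\zeta\psi\in\operatorname{dom}T_1^*=\operatorname{dom}T_1$. Since $x\ge\rho$,

$$\|\psi/x\|\le C\big(\|T^*\psi\|+\|\psi\|\big).$$

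As $T\subset T^*$, this covers both spinors. So (8) with $\gamma/r$ added is self-adjoint on the same domain for small $\gamma$. In the variable $x$ that domain does not depend on $|c|$, and analytic perturbation theory [13] applies.

**Adjusting the field.** Keep $B_j$ as in (12), and let $c_j^*$ be the values of $c_j$ there. Put $\omega=\sqrt{\mu_0^2+\omega_0^2}$. For $(|c|,\gamma)$ near $(|c_j^*|,0)$, let $\Omega_j(|c|,\gamma)$ be the smallest of the eigenvalues into which $\omega$ splits.

The function $\Omega_j$ is continuous. It increases strictly with $\gamma$, because each analytic branch has derivative $\langle1/r\rangle>0$. At $\gamma=0$ it increases strictly with $|c|$, by (11). Hence the equation $\Omega_j=\omega$ has a unique continuous local solution $\gamma=\Gamma_j(|c|)$. Its sign is opposite to that of $|c|-|c_j^*|$.

On any small circle about $(c_1^*,c_2^*)$ consider the sum

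$$\Gamma_1(c_1)+\Gamma_2(c_2)+\Gamma_3(c_1+c_2).$$

It is negative where both $c_1$ and $c_2$ have increased, and positive where both have decreased. So it vanishes somewhere on the circle. At that point $ga_j=\Gamma_j$ defines a traceless field with $(a_1,a_2)\ne(0,0)$, and all three colours have the eigenvalue $\omega$. ∎
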